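\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem~\ref*{thm:main}}
\newtheorem*{polytheorem}{Theorem~\ref*{thm:poly}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\End}{End}

\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
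\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cyc}{\mathfrak{S}\,}
\newcommand{\w}{\mathbf{w}}

\begin{document}
\title{On Riemannian spaces with a linear Jacobi relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the Jacobi operator of a Riemannian manifold satisfies the same
linear differential equation with constant coefficients along all unit speed
geodesics. We prove that the manifold is locally symmetric unless the
characteristic polynomial has a non-zero purely imaginary root. Known examples
show that this exception is necessary. In particular, a Riemannian manifold
whose Jacobi operator is polynomial along every geodesic is locally symmetric.
No compactness, completeness or curvature bound is assumed.
\end{abstract}

\section{Introduction}

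Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\geq2$. The
\emph{symmetrized derivatives} of its curvature tensor are the endomorphisms
\[
 \J_k(v):=(\nabla^k_{v,\dots,v}R)(\,\cdot\,,v)v,\qquad v\in TM,\quad k\geq0 .
\]
Along a geodesic $\gamma$, $\J_0(\dot\gamma)$ is the Jacobi operator and
$\J_k(\dot\gamma)$ is its $k$-th covariant derivative. Following Jentsch and
Weingart \cite{JW}, we say that $(M,g)$ satisfies the \emph{linear Jacobi
relation} defined by a monic real polynomial $P$ of positive degree if
\begin{equation}\label{eq:def}
 P\Big(\frac{\nabla}{dt}\Big)\J_0(\dot\gamma)=0
 \qquad\text{along every unit speed geodesic }\gamma .
\end{equation}
The choice $P(x)=x^k$ gives $\J_k=0$: in a parallel frame, the Jacobi operator
is a polynomial of degree less than $k$ in the arclength.

For $P(x)=x$, condition \eqref{eq:def} is the classical characterization of
Cartan's locally symmetric spaces, because $\J_1$ determines $\nabla R$. The
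higher order condition $\nabla^kR=0$ yields no further Riemannian spaces. This
is due to Nomizu and Ozeki \cite{NO} for complete manifolds, and the local
statement is found in Tanno \cite{Tanno}. These results do not cover the
equation $\J_k=0$ for $k\geq2$, which only expresses $\nabla^kR$ as a quadratic
function of lower derivatives of $R$ \cite{Jentsch}. There are also
non-symmetric spaces satisfying \eqref{eq:def}. An early example was studied by
Naveira and Tarr\'io \cite{NT}, and the examples in \cite{JW} include the Berger
spheres, the Heisenberg groups and the homogeneous nearly K\"ahler
six-manifolds.

The closest earlier result is due to Jentsch and Weingart
\cite[Section 2.1]{JW}. They show that on a compact or naturally reductive
space the polynomial of a minimal relation has simple, purely imaginary roots.
Hence such a space is locally symmetric if $P$ has no non-zero imaginary root.
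Their argument rests on the boundedness of the curvature along complete
geodesics. It leaves open whether, without these assumptions, the Jacobi
operator can grow polynomially or exponentially under such a relation. We show
that it cannot.

\begin{maintheorem}
Let $(M,g)$ be a Riemannian manifold satisfying \eqref{eq:def}. If $P$ has no
root in $i\RR\setminus\{0\}$, then $(M,g)$ is locally symmetric.
\end{maintheorem}

Together with the examples of \cite{JW}, this determines all the relations that
characterize local symmetry: they are those for which $0$ is the one and only
root of $P$ on the imaginary axis (Remark \ref{rem:sharp}). It also gives the
following strengthening of the theorem of Nomizu, Ozeki and Tanno. We know of no
earlier proof even under the assumption $\J_2=0$.

\begin{polytheorem}
Let $(M,g)$ be a Riemannian manifold such that for each $v\in TM$ there is a
$k\geq1$ with $\J_k(v)=0$. Then $(M,g)$ is locally symmetric. This applies, in
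particular, if the Jacobi operator is polynomial along every geodesic.
\end{polytheorem}

The mechanism can be seen in a warped product $dr^2+\phi(r)^2g_{S^m}$ with very
small fibres. To leading order, the large Ricci eigenvalue $\lambda$ is
proportional to $\phi^{-2}$. By Clairaut's integral, the large eigenvalue $\mu$
of the Jacobi operator along a geodesic is proportional to $\phi^{-4}$. Thus
$\lambda^2/\mu$ is conserved, and since $|\mu|\leq|\lambda|$, the eigenvalue
$\mu$ is bounded. We show that a counterexample can be continued along all
geodesics (Section \ref{sec:cont}), that it then has highly curved regions which
are almost symmetric (Section \ref{sec:blow}), and that the same conservation
law holds in the limit (Sections \ref{sec:linear} and \ref{sec:proof}). For
exactly semi-symmetric spaces, the corresponding consequences of the Bianchi
identity go back to Szab\'o \cite{Szabo}.

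\section{Continuation along geodesics}\label{sec:cont}

Our sign convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let
$V=\RR^n$, and let $\K$ be the space of algebraic curvature tensors, regarded as
maps $\Lambda^2V\to\so(V)$. For $W\in\K$ we put $W_v:=W(\cdot,v)v$ and denote by
$\Ric W$ the Ricci endomorphism. An element $A\in\so(V)$ acts by
\[
 (A\cdot W)(x,y)=[A,W(x,y)]-W(Ax,y)-W(x,Ay).
\]
Let $\K^1$ be the space of linear maps $T:V\to\K$ with $\cyc T(x)(y,z)=0$, where
$\mathfrak S$ is the cyclic sum over $x,y,z$. We use the classical fact that
$W\in\K$ is determined by the polynomial $v\mapsto W_v$, and $T\in\K^1$ by
$v\mapsto T(v)_v$; see \cite{Jentsch}. In particular, the norms of $R$ and
$\nabla R$ are comparable with those of $\J_0$ and $\J_1$.

Replacing $P$ by $\pm P(x)P(-x)$ preserves \eqref{eq:def} and creates no new
imaginary roots. We therefore assume that $P=\sum c_ix^i$ is \emph{even}, of
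degree $k\geq2$. Then \eqref{eq:def} is the tensor identity
\begin{equation}\label{eq:tensor}
 \sum_{i=0}^k c_i\,|v|^{k-i}\J_i(v)=0 .
\end{equation}
The \emph{jet} of $(M,g)$ at an orthonormal frame is the tuple
$z=(\J_0,\dots,\J_{k-1})$, written in that frame. Let $\Z$ be the set of all
jets of all $n$-manifolds satisfying \eqref{eq:def}. It is an $O(n)$-invariant
subset of a finite-dimensional vector space, and the components of $R$ and
$\nabla R$ are linear functions on it.

Let $\phi_0,\dots,\phi_{k-1}$ be the solutions of $P(d/dt)\phi=0$ with
$\phi_i^{(l)}(0)=\delta_{il}$ for $l<k$. As $P$ is even,
$\phi_i(t)=t^i\hat\phi_i(t^2)$ with $\hat\phi_i$ entire. Along the geodesic with
initial velocity $x$, the Jacobi operator in a parallel frame is
\[
 B(t)=\sum_{i<k}t^i\,\hat\phi_i(t^2|x|^2)\,\J_i(x).
\]
Hence the metric in normal coordinates is
\begin{equation}\label{eq:normal}
 g^z_x=Y(1)^{\mathsf T}Y(1),\qquad Y''+BY=0,\quad Y(0)=0,\quad Y'(0)=I .
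\end{equation}
The right-hand side is defined for all $x\in V$. It is jointly real analytic in
$x$, $z$ and the coefficients of $P$. In particular, the jet determines the germ
of the metric.

For $z\in\Z$, let $M_z$ be the connected component of the origin in the set where
$g^z$ is positive definite. By analyticity, $(M_z,g^z)$ satisfies
\eqref{eq:tensor}, and the segments issuing from the origin and contained in
$M_z$ are geodesics. If $[0,1]x\subset M_z$, we denote by $\Phi_xz\in\Z$ the jet
at $x$ in the frame transported along this segment. For each unit vector $v$,
$t\mapsto\Phi_{tv}$ is a continuous local flow on $\Z$.

\begin{lemma}\label{lem:flow}
These flows are complete. They define a continuous map $(x,z)\mapsto\Phi_xz$ from
$V\times\Z$ to $\Z$, and $h\Phi_x=\Phi_{hx}h$ for $h\in O(n)$.
\end{lemma}

\begin{proof}
Suppose that $z(t)=\Phi_{tv}z$ is defined for $0\leq t<t_*<\infty$. The Jacobi
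operator $f(t)=R(z(t))_v$ solves $P(d/dt)f=0$, so it extends to $\RR$. If
$t_0<t_*<t_1$ are close to $t_*$, the solution of $Y''+fY=0$ with $Y(t_0)=0$ and
$Y'(t_0)=I$ is invertible on $(t_0,t_1]$. By \eqref{eq:normal}, the segment
$[0,t_1-t_0]v$ lies in $M_{z(t_0)}$, and the trajectory extends past $t_*$.
Continuity follows by writing $\Phi_x=(\Phi_{x/N})^N$ with $N$ large. The last
assertion expresses a change of frame.
\end{proof}

We need not glue the $M_z$ into a complete manifold. A \emph{path} from $z$ to
$z'$ is an expression $z'=h\Phi_{x_m}\cdots\Phi_{x_1}z$ with $h\in O(n)$, and its
length is $\sum|x_i|$. The infimum of these lengths is a pseudo-distance
$\dist(z,z')\in[0,\infty]$. Broken geodesics in $M_z$ give paths. Conversely, a
path starting at $z$ lifts to a broken geodesic from the origin of $M_z$, for as
long as the lift stays in a closed ball contained in $M_z$. The proof of the
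Hopf--Rinow theorem then carries over.

\begin{lemma}\label{lem:HR}
If $D=\dist(z,z')<\infty$, then $z'=h\Phi_xz$ for some $h\in O(n)$ and some $x$
with $|x|\leq D$.
\end{lemma}

\begin{proof}
Choose a closed ball $\{|x|\leq r\}\subset M_z$. If $D<r$, paths with length
close to $D$ lift to this ball. By the Gauss lemma, $z'=h_i\Phi_{x_i}z$ with
$\limsup|x_i|\leq D$, and we pass to the limit.

If $D\geq r$, the lift of every path to $z'$ reaches the sphere $|x|=r$, since
otherwise $D<r$. Let $rv$ minimize the continuous function
$x\mapsto\dist(\Phi_xz,z')$ on this sphere. Then
\[
 \dist(\Phi_{tv}z,z')=D-t
\]
holds for $t=r$. Let $t_0\leq D$ be the largest $t$ for which it holds, and put
$z_1=\Phi_{t_0v}z$. If $t_0<D$, the same argument at $z_1$ gives a unit vector
$w$ and a small $r'>0$ with $\dist(\Phi_{r'w}z_1,z')=D-t_0-r'$. Here $w=v$, for
otherwise cutting the corner in $M_{z_1}$ would give $\dist(z,z')<D$. This
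contradicts the choice of $t_0$. Hence $\dist(\Phi_{Dv}z,z')=0$, and the first
case applies.
\end{proof}

\section{Reduction to almost symmetric spaces}\label{sec:blow}

From now on $P$ has no root in $i\RR\setminus\{0\}$. Put
$P_\delta(x):=\sum c_i\delta^{k-i}x^i$, so that $P_0=x^k$. If $F$ solves
$P(d/dt)F=0$, then $F(\delta t)$ solves the equation defined by $P_\delta$.
Likewise, the metric $\delta^{-2}g$ satisfies the relation defined by $P_\delta$.
The following elementary inequality of Markov type is proved in Appendix
\ref{app:markov}.

\begin{lemma}\label{lem:markov}
\begin{enumerate}
\item[(i)] There is a constant $C$ such that every solution of $P(d/dt)F=0$
satisfies
\[
 |F^{(i)}(0)|\leq C\,r^{-i}\max_{[-r,r]}|F|\qquad(r>0,\ 0\leq i\leq k).
\]
\item[(ii)] If $F_j$ are solutions, $\delta_j\to\infty$, and $F_j(\delta_jt)$
converges locally uniformly, then the limit is a polynomial of degree less than
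$k$.
\end{enumerate}
\end{lemma}

Applying (i) to the Jacobi operator along the flows $\Phi_{tv}$ gives
\begin{equation}\label{eq:markov}
 |\J_i|(z)\leq C\,r^{-i}\sup\{|R(z')|:\ \dist(z,z')\leq r\},
 \qquad 0\leq i\leq k .
\end{equation}
We use this to find regions where the curvature is large and varies slowly. The
selection of scales is a variant of Borel's growth lemma.

\begin{proposition}\label{prop:blow}
Suppose that some manifold satisfying \eqref{eq:def} is not locally symmetric.
Then there are positive numbers $\sigma_j\to0$ and $\epsilon_j\to0$, jets $z_j$
for the relations defined by $P_{\sigma_j}$, a unit vector $v_*$, and positive
constants $c$ and $C_L$ $(L\in\mathbb N)$, such that:
\begin{enumerate}
\item[(a)] $|\J_1(v_*)|\geq c\,\epsilon_j$ at $z_j$;
\item[(b)] for each $L$ and all large $j$, the bounds
$|\nabla R|\leq C_L\epsilon_j$ and $|\J_i|\leq C_L\epsilon_j^{\,i}$,
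$0\leq i\leq k$, hold at every jet within distance $L/\epsilon_j$ of $z_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $z_*\in\Z$ with $\J_1\neq0$. By Lemma \ref{lem:HR},
\[
 m(r):=\sup_{\dist(z_*,z)\leq r}|R(z)|=\max_{|x|\leq r}|R(\Phi_xz_*)|
\]
is finite and continuous. It is unbounded, because every non-constant solution
of $P(d/dt)F=0$ is unbounded on $\RR$. For large $i$, let $r_i$ be the least $r$
with $m(r)=2^i$, and put $\delta_i=r_i-r_{i-1}>0$. Then $\sum\delta_i=\infty$.

Choose $x$ with $|x|=r_i$ and $|R(\Phi_xz_*)|=2^i$. On the last portion of length
$\delta_i$ of this trajectory, $|R|$ increases by at least $2^{i-1}$. So there is
a jet $y_i$ with
\begin{equation}\label{eq:yi}
 \dist(z_*,y_i)\leq r_i,\qquad |\nabla R|(y_i)\geq2^{i-1}/\delta_i .
\end{equation}
Comparing with \eqref{eq:markov} for $r=\delta_{i+1}$, we get
$\delta_{i+1}\leq C'\delta_i$ for a constant $C'$.

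We claim that for each $N$ there are arbitrarily large $i$ with
\begin{equation}\label{eq:good}
 \delta_i\geq i^{-2},\qquad \delta_{i+l}\geq\delta_i/2\quad(1\leq l\leq N).
\end{equation}
Otherwise every large $i$ would have a successor $i'\in(i,i+N]$ with
$\delta_{i'}\leq\delta_i/2+C'i^{-2}$. Iterating, we would obtain a sequence of
indices with gaps at most $N$ along which $\delta_i$ is summable. Since
$\delta_{i+1}\leq C'\delta_i$, this contradicts $\sum\delta_i=\infty$.

Choose $i=i(j)\geq j$ satisfying \eqref{eq:good} with $N=j$. If $2L+2\leq j$, then
$r_i+(L+1)\delta_i\leq r_{i+2L+2}$. By \eqref{eq:markov} with $r=\delta_i$,
\[
 |\J_l|\leq C\,4^{L+1}\,2^i\,\delta_i^{-l}
 \qquad\text{within distance $L\delta_i$ of $y_i$.}
\]
Put $\sigma_j=2^{-i/2}$ and $\epsilon_j=\sigma_j/\delta_i\leq i^22^{-i/2}$. Let
$z_j$ be the jet obtained from $y_i$ by multiplying the metric by
$\sigma_j^{-2}$. Then (b) holds, and (a) follows from \eqref{eq:yi} after a
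rotation of the frame.
\end{proof}

Call $S\in\K$ \emph{symmetric} if $S(x,y)\cdot S=0$ for all $x,y$. Equivalently,
$S$ is the curvature tensor at a point $o$ of a simply connected symmetric space
$\Sigma$, with $T_o\Sigma=V$. We use the same letter for the parallel tensor
field. Define
\[
 \MM(W)(x,y):=W(x,y)\cdot S+S(x,y)\cdot W,\qquad W\in\K ,
\]
and denote by $d$ the exterior covariant derivative on $\Sigma$.

\begin{definition}
An \emph{admissible field} is a bounded smooth tensor field $T$ on $\Sigma$, with
values in $\K^1$, such that:
\begin{enumerate}
\item[(A1)] $\tau(\dot\gamma):=T(\dot\gamma)_{\dot\gamma}$ is parallel along every
geodesic $\gamma$;
\item[(A2)] $\nabla_x(dT)=\MM(T(x))$ for every tangent vector $x$.
\end{enumerate}
\end{definition}

Condition (A1) is the Killing equation $D\tau=0$ for a section of
$\mathrm{Sym}^3T^*\Sigma\otimes\End T\Sigma$, where $D$ is the symmetrized
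covariant derivative. The symbol of $D$ is injective at every non-zero complex
covector. Hence the equation is of finite type \cite{Spencer}: its solutions are
analytic, and on a connected open set they form a finite-dimensional space.

Fix the data of Proposition \ref{prop:blow} and a non-principal ultrafilter,
along which all limits in $j$ will be taken. A \emph{limit point} is a sequence
of jets $\w=(w_j)$ for which $\epsilon_j\dist(z_j,w_j)$ is bounded. Limit points
carry the pseudo-distance $\lim\epsilon_j\dist(w_j,w_j')$.

\begin{proposition}\label{prop:limit}
Let $\w$ be a limit point at distance less than $L$ from $(z_j)$. Then
$S=\lim R(w_j)$ is symmetric. Moreover, there is an admissible field $T$ on the
corresponding space $\Sigma$, with $|T|\leq C_L$, such that for each unit vector
$v$
\[
 \epsilon_j^{-1}\,\nabla R(\Phi_{sv}w_j)\longrightarrow T_{\exp(sv)}
\]
locally uniformly in $s$, the right-hand side being written in a parallel frame.
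\end{proposition}

\begin{proof}
By (b), the jets $w_j$ converge to a tuple with curvature $S$ and with
$\J_1=\dots=\J_{k-1}=0$, and $P_{\sigma_j}\to x^k$. By \eqref{eq:normal}, the
metrics $g^{w_j}$ converge smoothly to a metric on a ball whose radius depends
only on $S$. This metric has $\nabla R=0$. So $S$ is symmetric, and we may take
the ball to be a normal ball of $\Sigma$.

On this ball the tensors $\tau_j=\epsilon_j^{-1}\J_1$ are uniformly bounded. They
satisfy the derivative of \eqref{eq:tensor}, which is a linear homogeneous system
with leading part $D^k\tau_j$. Its symbol is injective and its coefficients
converge smoothly. By interior elliptic estimates, $\tau_j$, and hence
$\epsilon_j^{-1}\nabla R$, converge smoothly on the ball of half the radius. The
limit $T$ has values in $\K^1$ and satisfies $|T|\leq C_L$. It satisfies (A1)
because $\epsilon_j^{-1}\J_2\to0$. Differentiating the Ricci identity
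$d(\nabla R)(x,y)=R(x,y)\cdot R$ and dividing by $\epsilon_j$ gives (A2) in the
limit.

Now consider a broken geodesic of $\Sigma$ starting at $o$, with successive sides
$x_1,\dots,x_m$ in a parallel frame. The jets $\Phi_{x_m}\cdots\Phi_{x_1}w_j$ form
a limit point at distance zero from $\w$, with the same tensor $S$. They give a
solution on a ball of the same radius about the endpoint, with the same bound. If
we prolong the broken geodesic inside this ball, the two solutions agree near the
new endpoint. Indeed, for each $j$ the two normal charts are related by a local
isometry, and these isometries converge to the change of charts in $\Sigma$. Thus
the germ of $T$ at $o$ continues analytically along all broken geodesics, with a
uniform radius. By the monodromy theorem it extends to $\Sigma$, and the
extension has the stated properties.
\end{proof}

\section{Admissible fields on a symmetric space}\label{sec:linear}

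In this section $S$ is a fixed symmetric tensor. We use the standard structure
theory of symmetric spaces \cite{Helgason}. Write
\[
 \Sigma=\Sigma_0\times\Sigma_1\times\dots\times\Sigma_p,\qquad
 V=E_0\oplus E_1\oplus\dots\oplus E_p,\qquad S=S_1+\dots+S_p ,
\]
with $\Sigma_0$ Euclidean and the other factors irreducible and non-flat. The
indices $a,b$ run from $1$ to $p$, and $x_0,x_a$ are the components of a vector
$x$. On $E_a$ the endomorphism $\Ric S$ is a scalar $\lambda_a\neq0$. Let $G_a$
be the connected isometry group of $\Sigma_a$, with Lie algebra $\fg_a$, and put
$G=\prod G_a$. The isotropy algebra $\fh_a$ of $\Sigma_a$ is spanned by the
$S_a(x,y)$, and
\[
 \fh:=\{A\in\so(V):A\cdot S=0\}=\so(E_0)\oplus\fh_1\oplus\dots\oplus\fh_p .
\]
Let $G'$ be the product of the translation group of $\Sigma_0$ and the
non-compact $G_a$. Then $\Sigma/G'$ is the product $\Sigma_c$ of the compact
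factors, so continuous $G'$-invariant tensor fields are bounded. We call a tensor
field \emph{finite} if it is invariant under the translations of $\Sigma_0$ and
its $G$-translates span a finite-dimensional space.

\begin{lemma}\label{lem:finite}
The space $\A$ of admissible fields is finite-dimensional, and its elements are
finite and $G'$-invariant.
\end{lemma}

\begin{proof}
The map $T\mapsto\tau$ embeds $\A$ equivariantly in the finite-dimensional space
of bounded solutions of $D\tau=0$. Isometries preserve the supremum norm, so they
act on this space through a relatively compact group. The non-compact simple
groups $G_a$ therefore act trivially, and the translations of $\Sigma_0$ act
diagonalizably, through finitely many unitary characters. The dilations of
$\Sigma_0$ are affine maps, so they also act on the bounded solutions. Hence the
finite set of characters is invariant under dilations, and contains only the
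trivial character.
\end{proof}

Choose maximal flat subspaces $\fa_a\subset E_a$, and put $\fa=\bigoplus\fa_a$
and $\ff=E_0\oplus\fa$. Every vector of $V$ lies in such an $\ff$. Parallel
transport along $\exp\ff$ is realized by transvections, and $\fa$ acts
semisimply in every finite-dimensional representation of $G$. Therefore the
components of a finite tensor field at $\exp x$, $x\in\ff$, in a parallel frame,
are finite sums $\sum_\chi c_\chi e^{\chi(x)}$ over complex linear forms $\chi$
on $\ff$. We call $c_0$ the \emph{mean} of such a sum. Derivatives in directions
of $\ff$ have mean zero.

\begin{lemma}\label{lem:closed}
Let $\omega$ be a closed finite form of degree one or two. Then
$\omega=\bar\omega+d\eta$, where $\bar\omega$ is parallel and $\eta$ is finite,
and $\eta$ can be taken $G'$-invariant if $\omega$ is. For $u\in\fa$ and
$v\in\ff$ we have $\bar\omega(u)=0$ in degree one, and $\bar\omega(u,v)=0$ in
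degree two.
\end{lemma}

\begin{proof}
We use the Casimir argument from Whitehead's lemmas. The $G$-module spanned by
$\omega$ consists of closed forms. It is the sum of its invariants and of the
image of the Casimir operator $\sum\mathcal L_{Y^i}\mathcal L_{Y_i}$, where $Y_i$
and $Y^i$ are dual bases for the Killing form. On closed forms this operator
equals $d\circ\sum\iota_{Y^i}\mathcal L_{Y_i}$, and the second factor is
equivariant. Invariant forms are parallel, so this gives the decomposition.

The restriction of $\bar\omega$ to $\ff$ is invariant under the Weyl reflection in
each restricted root $\alpha\in\fa$. Hence $\bar\omega(\alpha)=0$ in degree one.
In degree two, $\bar\omega(\alpha,v)=0$ for $v\perp\alpha$, and thus for all
$v\in\ff$. The roots span $\fa$.
\end{proof}

\begin{lemma}\label{lem:decomp}
Every $T\in\A$ can be written as
\begin{equation}\label{eq:decomp}
 T(x)=\nabla_xU+\Gamma(x)\cdot S+\sum_a\omega_a(x)\,S_a+T_0(x),
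\end{equation}
where $U$ has values in $\K$, $\Gamma$ is an $\so(V)$-valued $1$-form, the
$\omega_a$ are closed $1$-forms, $T_0(x)$ is a curvature tensor on $E_0$, and the
$2$-form $\Psi:=U-d\Gamma$ has values in $\fh$. These fields depend linearly and
equivariantly on $T$. In particular, they are finite and $G'$-invariant.
\end{lemma}

\begin{proof}
Put $\mathcal O=\so(V)\cdot S$. Since the whole orbit of $S$ consists of symmetric
tensors, $\mathcal O\subset\ker\MM$. We first show that
\begin{equation}\label{eq:N}
 \mathcal N:=\ker\MM\cap\mathcal O^\perp
 \subset\K(E_0)\oplus\RR S_1\oplus\dots\oplus\RR S_p .
\end{equation}
For $W\in\mathcal N$, the two terms of $\MM(W)(x,y)$ lie in $\mathcal O$ and
$\mathcal O^\perp$ respectively, so both vanish. Thus $W$ has values in $\fh$ and
is invariant under each $\fh_a$. Pair symmetry and the first Bianchi identity
give $W=W_0+\sum W_a$, with $W_0\in\K(E_0)$ and $W_a\in\K(E_a)$. By
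irreducibility, $W'=W_a-cS_a$ is Ricci-flat for some $c$. Also $W'(x,y)\cdot W'=0$.
A Ricci-flat symmetric space is flat, so $W'=0$. This proves \eqref{eq:N}.

Write $dT=\MM(U)+Q$ with $U\perp\ker\MM$ and $Q\perp\operatorname{im}\MM$. By
(A2), $Q$ is parallel and $T(x)-\nabla_xU\in\ker\MM$. The constant
$|Q|^2=\langle dT,Q\rangle$ is then the divergence of a $G'$-invariant vector
field. Such a field has no components along the non-compact $\Sigma_a$, and does
not depend on the point of $\Sigma_0$. Its divergence is therefore a divergence on
the compact space $\Sigma_c$, and so $Q=0$.

Now write $T(x)-\nabla_xU=\Gamma(x)\cdot S+\nu(x)$ with $\Gamma(x)\perp\fh$ and
$\nu(x)\in\mathcal N$. Applying $d$ and using $d(\nabla U)(x,y)=S(x,y)\cdot U$, we
find
\[
 (U-d\Gamma)(x,y)\cdot S=d\nu(x,y).
\]
The two sides lie in $\mathcal O$ and $\mathcal N$, so both vanish. Together with
\eqref{eq:N}, this proves the lemma.
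\end{proof}

We put $\kappa_a:=\bar\omega_a$. It is a parallel $1$-form, hence a linear form
on $V$ that vanishes on $E_0^\perp$. The next lemma plays the role of Clairaut's
integral.

\begin{lemma}\label{lem:clairaut}
For $v\in\ff$ and $u\in\fa_a$,
\[
 \mean\,\langle\Gamma(v)v,u\rangle=-\tfrac12\,\kappa_a(v)\,\langle v,u\rangle .
\]
\end{lemma}

\begin{proof}
Define a vector-valued $2$-form by
\[
 \Theta(x,y):=\Gamma(y)x-\Gamma(x)y
 +\tfrac12\sum_b\big(\omega_b(x)\,y_b-\omega_b(y)\,x_b\big).
\]
Since the $\omega_b$ are closed and $U$ satisfies the first Bianchi identity,
\begin{equation}\label{eq:B1}
 d\Theta(x,y,z)=-\cyc d\Gamma(x,y)z=\cyc\Psi(x,y)z .
\end{equation}
Next, $d\Psi(x,y,z)=dU(x,y,z)+\cyc[\Gamma(x),S(y,z)]$. Inserting
\eqref{eq:decomp} in the identity $\cyc T(x)(y,z)=0$ therefore gives
\begin{equation}\label{eq:B2}
 d\Psi(x,y,z)+\cyc S(\Theta(x,y),z)=-\cyc T_0(x)(y,z)\ \in\so(E_0).
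\end{equation}

On the bundle with fibre $E_b\oplus\fh_b$ consider Kostant's connection
\cite{Kostant},
\[
 \mathcal D_x(K,A)=\big(\nabla_xK-Ax,\ \nabla_xA-S(x,K)\big).
\]
It is flat, and its parallel sections are the pairs $(K,\nabla K)$ with
$K\in\fg_b$ a Killing field. Equations \eqref{eq:B1} and \eqref{eq:B2} say that
the pair of components $(\Theta_b,\Psi_b)$ is a $\mathcal D$-closed $2$-form. It
thus defines a closed $2$-form $\Omega_b$ with values in the fixed vector space
$\fg_b$. Let $\xi_b\in\fg_b^*$ be given by $\xi_b(K)=\langle K(o),v\rangle$, and
put
\[
 \beta:=\langle\Theta,v_0\rangle+\sum_b\xi_b\circ\Omega_b ,
\]
where $v_0$ is regarded as a parallel field. The form $\beta$ is finite. By
\eqref{eq:B1}, its restriction to the symmetric space
$\RR v_0\times\Sigma_1\times\dots\times\Sigma_p$ is closed, because
$\langle Az,v_0\rangle=0$ whenever $A\in\fh$ and $z$ is tangent to this space.
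By Lemma \ref{lem:closed} applied there, $\mean\beta(u,v)=0$.

Since $\fh_b\ff\perp\ff$, the product of a Killing field $K\in\fg_b$ with the
parallel extension of $v$ is constant along $\exp\ff$. Hence, along $\exp\ff$,
\[
 \beta(u,v)=\langle\Theta(u,v),v\rangle
 =-\langle\Gamma(v)v,u\rangle+\tfrac12\sum_b\omega_b(u)\,|v_b|^2
 -\tfrac12\,\omega_a(v)\langle u,v\rangle .
\]
The mean of $\omega_b(u)$ is zero and that of $\omega_a(v)$ is $\kappa_a(v)$.
\end{proof}

Given a unit vector $v$, choose $\ff\ni v$. An orthonormal basis of $V$ will be
called \emph{adapted to $v$} if each of its elements lies in $E_0$, in some
$\fa_a$, or in a restricted root space of some $E_a$. Such a basis diagonalizes
both $S_v$ and $\Ric S$. Let $e$ be one of its elements, with $S_ve=\mu e$ and
$\mu\neq0$. Then $e$ lies in a root space of some $E_a$, and $S_ev=S(v,e)e$ is a
multiple of the corresponding root, so $S_ev\in\fa_a$. Furthermore,
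\begin{equation}\label{eq:mulambda}
 |\mu|=|\langle S_ev,v\rangle|\leq|\tr S_e|=|\lambda_a| ,
\end{equation}
because $S_e$ is semidefinite.

\begin{proposition}\label{prop:linear}
Let $v,e,\mu,a$ be as above, and define a linear form on $\K$ by
\[
 \Lambda(W):=\lambda_a\langle W_ve,e\rangle-2\mu\,\langle(\Ric W)e,e\rangle .
\]
For every $T\in\A$:
\begin{enumerate}
\item[(i)] $\langle\tau(v)e,e\rangle=2\kappa_a(v)\,\mu$;
\item[(ii)] $\ell^{-1}\int_0^\ell\Lambda\big(T_{\exp(sv)}(v)\big)\,ds\to0$ as
$\ell\to\infty$, uniformly for $T$ in bounded subsets of $\A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along $\exp\ff$ write $\tau=\sum\tau_\chi e^\chi$. By (A1),
$\chi(y)\tau_\chi(y)=0$ for all $y\in\ff$. As $\tau_\chi$ is a polynomial, it
vanishes on $\ff$ if $\chi\neq0$. Hence $\tau(v)$ is constant along $\exp\ff$ and
equals its mean. For $A\in\so(V)$,
\[
 (A\cdot S)_v=[A,S_v]-S(\cdot,Av)v-S(\cdot,v)Av ,
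\]
so that $\langle(A\cdot S)_ve,e\rangle=-2\langle Av,S_ev\rangle$. By
\eqref{eq:decomp},
\[
 \langle\tau(v)e,e\rangle=\partial_v\langle U_ve,e\rangle
 -2\langle\Gamma(v)v,S_ev\rangle+\omega_a(v)\,\mu .
\]
Taking means and applying Lemma \ref{lem:clairaut} with $u=S_ev$ proves (i).

Next, $\Ric(A\cdot S)=[A,\Ric S]$ has zero diagonal in an adapted basis. Writing
$\omega_a=\kappa_a+d\eta_a$, we obtain
\[
 \langle(\Ric T(v))e,e\rangle=\lambda_a\kappa_a(v)
 +\partial_v\big(\langle(\Ric U)e,e\rangle+\lambda_a\eta_a\big).
\]
The fields $U$ and $\eta_a$ are $G'$-invariant, hence bounded. In view of (i),
the integrand in (ii) is the derivative of a bounded function. This gives the
limit, which is uniform on bounded sets because $\A$ is finite-dimensional.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We return to the setting of Proposition \ref{prop:blow}. Each limit point has a
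symmetric tensor $S$ and an admissible field $T$. Hence each non-flat factor at
that point has a Ricci eigenvalue $\lambda_a$ and a linear form $\kappa_a$.

Fix a limit point $\w$ and a unit vector $v$. Consider the limit points
$\w(t)=(\Phi_{tv/\epsilon_j}w_j)$, which lie within distance $|t|$ of $\w$, and put
\[
 S^j(t):=R(\Phi_{tv/\epsilon_j}w_j),\qquad S(t):=\lim S^j(t),\qquad
 f(t):=S(t)_v,\qquad \rho(t):=\Ric S(t).
\]
By Proposition \ref{prop:blow}(b), the convergence is locally uniform and $S(t)$
is locally Lipschitz. The second derivatives of $S^j(t)_v$ are locally uniformly
bounded, so $f'(t)$ is the value of $\tau(v)$ at the origin for the field
attached to $\w(t)$. Moreover,
\begin{equation}\label{eq:Pinf}
 P_\infty(d/dt)f=0 .
\end{equation}
Here $P_\infty=P_\delta$ if $\delta=\lim\sigma_j/\epsilon_j$ is finite, while
$P_\infty=x^k$ otherwise, by Lemma \ref{lem:markov}(ii). In both cases $P_\infty$
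is independent of $\w$ and $v$, and has no root in $i\RR\setminus\{0\}$.

For each $t$ choose a basis adapted to $v$ for $S(t)$. Denote by $\lambda_{(i)}$
and $\mu_i$ the diagonal entries of $\rho(t)$ and $f(t)$. If $\mu_i\neq0$, put
$\theta_i:=\kappa_a(v)$, where $E_a$ contains the $i$-th basis vector.

\begin{lemma}\label{lem:evolution}
If $\mu_i\neq0$, then $f'_{ii}=2\theta_i\mu_i$. If, in addition, $S$ is
differentiable at $t$, then $\rho'_{ii}=\theta_i\lambda_{(i)}$.
\end{lemma}

\begin{proof}
The first identity is Proposition \ref{prop:linear}(i). Given this, the second
is equivalent to $\Lambda(S'(t))=0$, where $\Lambda$ is the form associated with
$S(t)$ and the $i$-th basis vector.

Suppose that $\Lambda(S'(t))\neq0$. Changing the sign of $\Lambda$ if necessary,
write $\Lambda(S'(t))=2c'>0$. Let $L$ exceed the distance from $\w(t)$ to $(z_j)$.
Choose $\ell$ so large that the average in Proposition \ref{prop:linear}(ii) has
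absolute value less than $c'$ whenever $|T|\leq C_L$. Let $h_j$ be the least
positive multiple of $\ell\epsilon_j$ exceeding
$(\max_{[t,t+1]}|S^j-S|)^{1/2}$. Then $h_j\to0$ and
\[
 h_j^{-1}\big(S^j(t+h_j)-S^j(t)\big)\longrightarrow S'(t).
\]
Subdividing $[t,t+h_j]$, we find $t_j\to t$ with
\[
 \Lambda\big(S^j(t_j+\ell\epsilon_j)-S^j(t_j)\big)\geq c'\ell\epsilon_j
\]
for all $j$ in a set of the ultrafilter. The limit point
$(\Phi_{t_jv/\epsilon_j}w_j)$ is at distance zero from $\w(t)$ and has curvature
$S(t)$. By Proposition \ref{prop:limit}, its admissible field has $|T|\leq C_L$
and average at least $c'$. This contradicts the choice of $\ell$.
\end{proof}

Let $\psi$ and $\chi$ be smooth functions with $\chi(0)=\chi'(0)=0$. The function
$\tr(\psi(\rho)\chi(f))$ is locally Lipschitz. Since $\rho$ and $f$ are diagonal
in the adapted basis, Lemma \ref{lem:evolution} gives, almost everywhere,
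\begin{equation}\label{eq:trace}
 \frac{d}{dt}\tr\big(\psi(\rho)\chi(f)\big)
 =\sum_{\mu_i\neq0}\theta_i\Big(\lambda_{(i)}\psi'(\lambda_{(i)})\chi(\mu_i)
 +2\psi(\lambda_{(i)})\,\mu_i\chi'(\mu_i)\Big).
\end{equation}

\begin{lemma}\label{lem:conserved}
Let $s>0$, and suppose that $\pm s$ are not eigenvalues of $f(t)$ for any $t$ in
a compact interval. Then
\[
 I:=\sum_{|\mu_i|>s}\frac{\lambda_{(i)}^4}{\mu_i^2}
\]
is constant on this interval, and $\sum_{|\mu_i|>s}\mu_i^2\leq I$.
\end{lemma}

\begin{proof}
The eigenvalues avoid a neighbourhood of $\pm s$. Apply \eqref{eq:trace} with
$\psi(\lambda)=\lambda^4$ and with a function $\chi$ which, outside a smaller
neighbourhood of $\pm s$, equals $0$ for $|\mu|<s$ and $\mu^{-2}$ for $|\mu|>s$.
Every term vanishes. The inequality follows from \eqref{eq:mulambda}.
\end{proof}

To use this conservation law on the whole line we must prevent the eigenvalues of
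$f$ from passing through zero. This requires a second rescaling.

\begin{proposition}\label{prop:kappa}
The norms $|\kappa_a|$ are bounded, uniformly over all limit points and all
factors.
\end{proposition}

\begin{proof}
At a limit point, consider a factor with $\kappa_a\neq0$. Choose unit vectors
$u\in E_a$ and $u_0\in E_0$ with $\kappa_a(u_0)=|\kappa_a|$, and put
\begin{equation}\label{eq:v}
 v=(u+u_0)/\sqrt2 .
\end{equation}
The range of $f(0)$ lies in $E_a$, and $\tr f(0)=\lambda_a/2$. Lemma
\ref{lem:evolution} gives
\begin{equation}\label{eq:fprime}
 \sum_{\mu_i\neq0}f'_{ii}(0)=|\kappa_a|\,\lambda_a/\sqrt2 .
\end{equation}
In particular, $|\kappa_a||\lambda_a|$ is bounded on bounded sets of limit points.

Suppose that for every $l\in\mathbb N$ some factor at some limit point has
$|\kappa_a|\geq l$. Let $\eta_l>0$ be the absolute value of its Ricci eigenvalue,
and define
\[
 K_l(\w):=\max\{|\kappa_b|:\ |\lambda_b|\geq\eta_l\},
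\]
with $K_l=0$ if there is no such factor. This function is bounded on bounded
sets. We apply the usual point selection argument. Starting at the given point,
move to a point within distance $l/K_l$ where $K_l$ is more than twice as large,
as long as there is one. The total distance travelled is at most $2$, so the
process stops. We obtain a limit point $\w_l$ and a factor $a$ at this point,
with $K:=|\kappa_a|\geq l$ and $\lambda:=|\lambda_a|\geq\eta_l$, such that
\begin{equation}\label{eq:pick}
 |\lambda_b|\geq\lambda\ \Longrightarrow\ |\kappa_b|\leq2K
 \qquad\text{within distance $l/K$ of $\w_l$.}
\end{equation}

Take $v$ as in \eqref{eq:v} at $\w_l$, and put
\[
 f_l(t):=\lambda^{-1}f(t/K),\qquad \rho_l(t):=\lambda^{-1}\rho(t/K),
 \qquad 0\leq t\leq l .
\]
For the rest of the proof $\lambda_{(i)},\mu_i,\theta_i$ refer to this rescaled
pair. Formulas \eqref{eq:mulambda} and \eqref{eq:trace} and Lemma
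\ref{lem:conserved} remain valid. By \eqref{eq:pick}, $|\theta_i|\leq2$ whenever
$|\lambda_{(i)}|\geq1$. At $t=0$, $\mu_i\neq0$ implies $|\lambda_{(i)}|=1$.

Let $\psi$ be smooth, even, zero on $[-1,1]$ and strictly increasing on
$[1,\infty)$. Put $H(t):=\tr\big(\psi(e^{-2t}\rho_l)f_l^2\big)\geq0$. Then
$H(0)=0$. Writing $s_i=e^{-2t}\lambda_{(i)}$ and differentiating as in
\eqref{eq:trace}, we get almost everywhere
\[
 H'=\sum_{\mu_i\neq0}\big((\theta_i-2)\,s_i\psi'(s_i)
 +4\theta_i\psi(s_i)\big)\mu_i^2\leq8H ,
\]
since only terms with $|\lambda_{(i)}|>1$ contribute. Hence $H\equiv0$, which
means that
\begin{equation}\label{eq:growth}
 \mu_i\neq0\ \Longrightarrow\ |\mu_i|\leq|\lambda_{(i)}|\leq e^{2t}
 \qquad(0\leq t\leq l).
\end{equation}

Thus the $f_l$ are locally uniformly bounded. By \eqref{eq:Pinf}, they solve
linear equations whose characteristic polynomials tend to $x^k$. A subsequence
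therefore converges, with its derivatives, to a matrix polynomial $q$. By
\eqref{eq:fprime}, $q'(0)\neq0$.

Choose $t_1>0$ such that $q$ has constant rank on $[t_1,\infty)$, and let
$\nu_1,\dots,\nu_r$ be the non-zero eigenvalues of $q(t_1)$. Given $t_2>t_1$,
choose $s>0$ smaller than the absolute values of all non-zero eigenvalues of $q$
on $[t_1,t_2]$. For large $l$, Lemma \ref{lem:conserved} applies to $f_l$ on this
interval. Estimating $I$ at $t_1$ by \eqref{eq:growth} and passing to the limit,
we obtain
\[
 \tr q(t_2)^2\leq e^{8t_1}\big(\nu_1^{-2}+\dots+\nu_r^{-2}\big).
\]
The right-hand side does not depend on $t_2$. This is impossible for a
non-constant polynomial with symmetric values.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a Riemannian manifold satisfying \eqref{eq:def}. If $P$ has no
root in $i\RR\setminus\{0\}$, then $(M,g)$ is locally symmetric.
\end{theorem}

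\begin{proof}
Otherwise Proposition \ref{prop:blow} applies. Take $\w=(z_j)$ and $v=v_*$, so
that $f'(0)\neq0$. Let $r\geq1$ be the maximal rank of $f$, and let $\Delta(t)$
be the $r$-th elementary symmetric function of its eigenvalues. On an interval
where $\Delta\neq0$, the rank is $r$ and $\Delta$ is the product of the non-zero
eigenvalues. There, by Lemma \ref{lem:evolution},
\[
 \frac{\Delta'}{\Delta}=\sum_{\mu_i\neq0}\frac{f'_{ii}}{\mu_i}
 =2\sum_{\mu_i\neq0}\theta_i ,
\]
which is bounded by Proposition \ref{prop:kappa}. Hence $\Delta$ never vanishes,
and $f$ has constant rank on $\RR$.

Lemma \ref{lem:conserved}, with $s$ small, now applies on every compact interval.
It shows that $\sum_{\mu_i\neq0}\lambda_{(i)}^4/\mu_i^2$ is constant on $\RR$ and
bounds $\tr f^2$. Thus $f$ is a bounded solution of \eqref{eq:Pinf}. As
$P_\infty$ has no non-zero imaginary root, $f$ is constant. This contradicts
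$f'(0)\neq0$.
\end{proof}

\begin{theorem}\label{thm:poly}
Let $(M,g)$ be a Riemannian manifold such that for each $v\in TM$ there is a
$k\geq1$ with $\J_k(v)=0$. Then $(M,g)$ is locally symmetric. This applies, in
particular, if the Jacobi operator is polynomial along every geodesic.
\end{theorem}

\begin{proof}
Let $M'\subset M$ be a non-empty open set. The closed sets $\{\J_k=0\}$ cover
$TM'$, so by Baire's theorem one of them has an interior point. Since $\J_k$ is
polynomial on the fibres, it vanishes identically over a non-empty open subset of
$M'$. Theorem \ref{thm:main} with $P=x^k$ gives $\nabla R=0$ on that subset.
Hence $\nabla R$ vanishes on a dense subset of $M$, and so everywhere.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
For every $c>0$, a suitable multiple of the standard metric on the Heisenberg
group satisfies \eqref{eq:def} with $P=x(x^2+c^2)$ \cite[Main Theorem]{JW}. It is
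not locally symmetric. On the other hand, a non-flat locally symmetric space
satisfies \eqref{eq:def} exactly when $P(0)=0$. Consequently, the Riemannian
manifolds satisfying \eqref{eq:def} are precisely the locally symmetric ones if
and only if the set of roots of $P$ on the imaginary axis is $\{0\}$.

The signature is also essential. For $k\geq2$, the Lorentzian plane wave
$2\,du\,dv+u^{k-1}x^2du^2+dx^2$ has $\nabla^kR=0$ and $\nabla R\neq0$.
\end{remark}

\begin{remark}
We do not classify the manifolds whose minimal relation does have a non-zero
imaginary root. In particular, we do not prove that all roots of such a relation
are simple and imaginary, as they are in the compact case \cite{JW}. In the
presence of oscillating solutions, Lemma \ref{lem:markov} fails for large $r$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:markov}}\label{app:markov}

\begin{proof}
Let $r\leq1$. The function $F(rt)$ solves the equation defined by $P_r$. On its
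solution space, the derivatives at $0$ of order at most $k$ are bounded by a
constant times the maximum on $[-1,1]$. The constant can be chosen uniformly for
$r$ in the compact interval $[0,1]$. This proves (i) for $r\leq1$.

Let $r\geq1$, and put $m=\max_{[-r,r]}|F|$. Decompose $F=\sum_\alpha F_\alpha$
over the roots of $P$, where $F_\alpha$ is $e^{\alpha t}$ times a polynomial.
The decomposition commutes with translations, and the maximum on a unit interval
is a norm on the finite-dimensional solution space. Hence
$|F_\alpha^{(i)}|\leq Cm$ on $[-r,r]$ for $i\leq k$, with $C$ independent of $r$.
For every $s$,
\[
 F_\alpha(t)=\sum_{l<k}\frac{(t-s)^l}{l!}\,e^{\alpha(t-s)}
 \Big[\Big(\frac{d}{dt}-\alpha\Big)^lF_\alpha\Big](s).
\]
If $\alpha\neq0$, then $\operatorname{Re}\alpha\neq0$. Taking $s=\pm r$, with the
sign of $\operatorname{Re}\alpha$, we obtain constants $C',c>0$ such that
\begin{equation}\label{eq:small}
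 |F_\alpha^{(i)}(t)|\leq C'e^{-cr}m\qquad(|t|\leq r/2,\ i\leq k,\ \alpha\neq0).
\end{equation}
The remaining term $F_0$ is a polynomial of degree less than $k$ bounded by $Cm$
on $[-r,r]$. By scaling, $|F_0^{(i)}(0)|\leq C''r^{-i}m$. This completes the
proof of (i).

For (ii), fix $L$ and apply \eqref{eq:small} with $r=2L\delta_j$. On $[-L,L]$,
the function $F_j(\delta_jt)$ differs from a polynomial of degree less than $k$
by a term that tends uniformly to zero. The limit is therefore such a polynomial.
\end{proof}

\end{document}
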